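\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Braid descriptions of all knot tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and McCullough showed how to pass between a two-string braid in the
torus and the slope invariants of the $(1,1)$-tunnel that it describes. We
extend this translation to every tunnel of every tunnel number $1$ knot. A
tunnel of depth $d$ is described by $d$ such braids, and each tunnel has
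exactly one description in normal form. We then remove the need to start
from a braid: the normal form can be computed, as a compressed word, from any
genus-$2$ Heegaard diagram, in time polynomial in the number of digits of its
coordinates. The slope sequence may be exponentially long, but its length,
any one of its terms, and the equivalence of two tunnels can all be
determined in polynomial time.
\end{abstract}

\maketitle

\section*{Introduction}

The tunnels of tunnel number $1$ knots in $S^3$ were classified by S. Cho and
D. McCullough \cite{CMtree}. Each is built by a unique sequence of cabling
constructions, recorded by rational slope invariants $m_0,\ldots,m_k$ and
binary invariants $s_2,\ldots,s_k$. The tunnels with all $s_i=0$ are the
$(1,1)$-tunnels, and the others are called regular.

The main results of their paper \cite{CMsemi}, the Unwinding Theorem and the
Slope Theorem, translate between the slopes of a $(1,1)$-tunnel and an element
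of a braid group $\B$ of two points in the torus. They do not apply to regular
tunnels, and they require that a braid already be known. The invariants of
regular tunnels have been calculated for special families
\cite{CMtorus,CMiter}, and K. Ishihara \cite{Ishihara} gave an algorithm that
finds the invariants of any tunnel from a Heegaard diagram. A diagram whose
coordinates have $n$ digits can have exponentially many crossings and cablings,
and we know of no earlier bound polynomial in $n$ for finding even one slope.

We have two main results. The first, consisting of Theorems~\ref{thm:slope}
and~\ref{thm:normal}, extends the translation to all tunnels. One new letter
$\kappa$ is added to the generators of $\B$. Tunnels then correspond
bijectively to words in a normal form, in which $\kappa$ marks the cablings
with $s_i=1$. The slopes are given by the continued fraction of \cite{CMsemi},
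with the winding number replaced by one coordinate of an affine action on
$\Z^3$. For words without $\kappa$ we recover the formula of \cite{CMsemi}.

The second, consisting of Theorems~\ref{thm:algorithm}
and~\ref{thm:invariants}, finds the normal form from an arbitrary genus-$2$
diagram in time polynomial in $n$. The output is a compressed word, from which
the number of cablings, the depth, and any requested $m_i$ or $s_i$ are
obtained in polynomial time. Equivalence of tunnels is decided in polynomial
time as well. A diagram of the knot exterior alone is enough
(Corollary~\ref{cor:exterior}). We do not obtain a polynomial bound when the
input is a planar picture of the knot and its tunnel, since we cannot find a
genus-$2$ diagram from such a picture in polynomial time.

Several ingredients come from earlier work. Linking numbers were used to
calculate slopes of regular tunnels in \cite{CMiter}, and Seifert forms of
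thickened $\theta$-curves appear in \cite{KSWZ}. Each of our braids performs
a giant step in the sense of \cite{CMgiant}. The algorithm depends on the wave
theorem of T. Homma, M. Ochiai and M. Takahashi \cite{HOT}, and the idea of
using waves to locate the meridian of a tunnel number $1$ knot is due to
J. Berge \cite{Berge}. The use of compressed words for mapping classes follows
S. Schleimer \cite{Schleimer}. The gain in speed comes from replacing a long
sequence of wave moves by one homological minimization, which halves an
intersection number.

Sections~\ref{sec:braid} and~\ref{sec:tunnels} set up the braid group and
review the invariants. Sections~\ref{sec:frames} and~\ref{sec:slope} prove the
first main result. Sections~\ref{sec:waves}--\ref{sec:primitive} prepare for
the second, which is proved in Sections~\ref{sec:algorithm}
and~\ref{sec:invariants}.

\section{The reduced braid group}
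\label{sec:braid}

The reduced braid group of \cite[Section 1]{CMsemi} is
\[\B=\langle\,\delta_m,\delta_\ell,\sigma\mid(\delta_m\sigma)^2=
(\delta_\ell\sigma)^2=1,\
\delta_m^{-1}\delta_\ell\delta_m\delta_\ell^{-1}=\sigma^2\,\rangle\ .\]
An element $\omega$ describes a knot $K(\omega)$ in $(1,1)$-position, which
depends only on the double coset
$\langle\delta_\ell,\sigma\rangle\,\omega\,\langle\delta_m,\sigma\rangle$. Put
\[\delta=\delta_\ell,\qquad x=\delta_m\sigma,\qquad y=\delta_\ell\sigma,
\qquad z=x\delta\ .\]
Substituting $\sigma=\delta^{-1}y$ and $\delta_m=xy\delta$ turns the relations
into $x^2=y^2=1$ and $x\delta x=\delta^{-1}$. So $\B$ is the free product of
three groups of order $2$, generated by $x$, $y$ and $z$, and we have
$\delta=xz$ and $\sigma=zxy$.

Every element has a unique reduced word $g_jy\cdots yg_1yg_0$, whose
\textit{blocks} $g_i$ are words in $x$ and $z$. Only the two outer blocks can
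be empty. A block of even length equals some $\delta^c$, and a block of odd
length equals some $\delta^cx$.

\begin{definition}
A \textit{cabling word} is an element
\[x\,y\delta^{c_r}\cdots y\delta^{c_2}\,y\delta^{c_1},\qquad
r\geq1,\quad c_2,\ldots,c_r\neq0\ .\]
It is \textit{initial} if $c_1\notin\{0,1\}$. A \textit{run} is a nonempty
product of cabling words.
\end{definition}

The runs are the elements whose reduced words begin with $xy$ and have an even
last block. The odd blocks mark the divisions between the cabling words, so
the factorization of a run is unique.

\begin{lemma}\label{lem:trim}
Let $\omega$ be a reduced word.
\begin{enumerate}
\item[(i)] If $\omega$ has no odd block, it lies in
$\langle\delta,\sigma\rangle$. Otherwise, delete everything before its
leftmost odd block and replace that block by $x$. The result lies in
$\langle\delta,\sigma\rangle\omega$, and is $x$ or begins with $xy$.
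\item[(ii)] Suppose that $\omega$ begins with $xy$. Delete its longest terminal
segment that is a concatenation of the words $x$, $zxy$ and $yxz$. If what
remains ends in $y$, multiply it on the right by $yxz$. If the last block is
then odd, multiply on the right by $x$. The result lies in
$\omega\langle x,\sigma\rangle$, and either contains no $y$ or is a run whose
rightmost factor is initial.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\langle\delta,\sigma\rangle=\langle\delta,y\rangle$.
In (ii), the three words are $x$, $\sigma$ and $\sigma^{-1}$. If a $y$ survives
the deletion, the remaining word is $xy$ or ends in one of $zy$, $yxy$, $zxz$,
$yz$. Multiplication by $yxz$ changes $xy$ to $z$, and changes the first two
endings to the last two. So if a $y$ is still present, the last block ends in
$z$ and is not $xz$. After the final step it is $\delta^c$ with $c\leq-1$ or
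$c\geq2$.
\end{proof}

\section{Tunnels and their invariants}
\label{sec:tunnels}

This section recalls what we need from \cite{CMtree}, with the conventions of
\cite[Sections 3--6]{CMsemi}. Let $S^3=H\cup_\Sigma H'$ be the genus-$2$
Heegaard splitting. Disks in a handlebody are taken up to isotopy, and are
nonseparating unless we say otherwise. A tunnel is a disk $\tau$ in $H$, up to
orientation-preserving homeomorphisms of $(S^3,H)$. Its knot $K_\tau$ is the
core of $H$ cut along $\tau$. The disk is \textit{primitive} if $K_\tau$ is
trivial, or equivalently if $\partial\tau$ crosses the boundary of some disk
of $H'$ exactly once.

A \textit{companion} of a disk $D$ is another disk disjoint from $D$. The
companions are the meridian disks of the solid torus obtained by cutting along
$D$ that avoid the two copies of $D$. A \textit{pair} or \textit{triple}
consists of two or three disjoint disks. Joining each triple of $H$ to the
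pairs that it contains gives a tree $\T$. The vertices containing a given disk
$D$ span a subtree $\T_D$, and the vertices consisting of primitive disks span
another subtree. All ordered primitive triples are equivalent under
orientation-preserving homeomorphisms of $(S^3,H)$.

Cutting $\Sigma$ along a pair leaves a sphere with four holes. Its essential
nonperipheral curves bound the \textit{slope disks} of the pair, which may be
separating. A \textit{perpendicular disk} for a nonseparating slope disk $D$ is
a separating slope disk $S$ that meets $D$ in one arc. Together with the
orientation of $H$, these two disks identify the set of slope disks with
$\Q\cup\{\infty\}$, so that $D=\infty$ and $S=0$. In these
\textit{$(D,S)$-coordinates}, the nonseparating disks are the fractions with
odd numerator, and the perpendicular disks for $D$ are the even integers. A
Dehn twist along $D$ translates by $\pm2$. Any two such coordinate systems
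differ by an element of $\operatorname{PSL}(2,\Z)$. Exactly one perpendicular
disk, denoted $D^0$, cuts $H$ into solid tori whose cores have linking
number~$0$.

A \textit{cabling} replaces one disk $D$ of a triple by a different
nonseparating slope disk of the other two. Its \textit{slope} is the
$(D,D^0)$-coordinate of the new disk. If the triple is primitive and the slope
is $m$, the \textit{simple slope} $[1/m]\in\Q/\Z$ does not depend on the choice
of the primitive disk $D$. It is zero exactly when the new disk is primitive.

For nonprimitive $\tau$, the arc in $\T$ from the primitive subtree to
$\T_\tau$ determines cablings that start from a primitive triple and produce
disks $\tau_0,\ldots,\tau_k=\tau$. The invariant $m_0$ is the simple slope of
the first, and $m_1,\ldots,m_k$ are the slopes of the others. For $i\geq2$,
$s_i=1$ if the cabling that produces $\tau_i$ retains both $\tau_{i-1}$ and
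$\tau_{i-2}$, and $s_i=0$ otherwise. Two tunnels are equivalent exactly when
these invariants agree. The \textit{depth} of $\tau$ is the least number of
steps from a disk to a companion that are needed to reach $\tau$ from a
primitive disk.

\section{Frames and braid descriptions}
\label{sec:frames}

In this section we make $\B$ act on triples that carry some extra structure.

\begin{definition}
A \textit{frame} is an ordered triple $(D_1,D_2,D_3)$ together with, for each
$i$, a perpendicular disk $S_i$ for $D_i$, regarded as a slope disk of the
other two. Its \textit{parameter} is $t=(t_1,t_2,t_3)\in\Z^3$, where $2t_i$ is
the $(D_i,D_i^0)$-coordinate of $S_i$.
\end{definition}

A frame is determined by its ordered triple and its parameter. The
orientation-preserving homeomorphisms of $H$ act transitively on ordered
triples. They also act transitively on frames, since twisting along $D_i$
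moves $S_i$ through all of its choices and fixes the other five disks.

We use three kinds of moves on frames. The first permutes the indices. The move
$T_i$ replaces $S_i$ by the disk with $(D_i,S_i)$-coordinate $2$, and so adds
$1$ to $t_i$. The move $h$ applies to the whole frame a half twist along $S_3$,
which turns over one of the two solid tori cut off by $S_3$. Its direction is
chosen so that $D_3$ goes to the disk with $(D_3,S_3)$-coordinate $1$. The
choice of solid torus is immaterial, because the hyperelliptic involution fixes
every disk. These moves are defined without reference to $S^3$, so they commute
with all orientation-preserving homeomorphisms of $H$.

\begin{lemma}\label{lem:half}
The move $h$ changes the parameter to $(t_1+2t_3,\,t_2+2t_3,\,-t_3)$.
\end{lemma}

\begin{proof}
By transitivity we can write $H=P\times[-1,1]$, where $P=P\times\{0\}$ is a
pair of pants, so that the six disks of the frame are vertical. Let $l_i$ be
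the boundary circle of $P$ that misses $D_i$, with its boundary orientation.
The cores of the solid tori cut off by $S_3$ are $l_1$ and $l_2$, so
$\lk(l_1,l_2)=0$ when $t_3=0$. The move $T_3$ puts a full twist, of a fixed
handedness, into the band of $P$ that crosses $D_3$. Hence there is a universal
sign $\epsilon$ such that $\lk(l_1,l_2)=\epsilon t_3$, and similarly for the
other indices. Since $l_1+l_2+l_3$ bounds $P$, the self-linking numbers of
$l_1$ and $l_2$, in the framing given by $P$, are $-\epsilon(t_2+t_3)$ and
$-\epsilon(t_1+t_3)$.

The half twist preserves $l_1$ and $l_2$ with their framings, and reverses the
orientation of exactly one of them. So it negates $t_3$ and preserves
$t_2+t_3$ and $t_1+t_3$.
\end{proof}

Let $x$ act on frames by interchanging the indices $2$ and $3$, let a new
letter $\kappa$ interchange $1$ and $3$, and put
\[\delta=T_2T_3^{-1},\qquad \sigma=T_1h\ .\]
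The letters of a word act from right to left. By Lemma~\ref{lem:half}, the
effects on the parameter are
\begin{equation}\label{eq:action}
\begin{aligned}
\delta(t)&=(t_1,\ t_2+1,\ t_3-1), & x(t)&=(t_1,t_3,t_2),\\
\sigma(t)&=(t_1+2t_3+1,\ t_2+2t_3,\ -t_3),\qquad & \kappa(t)&=(t_3,t_2,t_1),\\
y(t)&=(t_1+2t_3+1,\ t_2+2t_3+1,\ -t_3-1).
\end{aligned}
\end{equation}
The moves $\delta$, $\sigma$ and $y=\delta\sigma$ fix $D_1$ and $D_2$. A slope
disk whose $(D_3,S_3)$-coordinate is $m$ after one of these moves had, before
it, the coordinate
\begin{equation}\label{eq:coordinates}
m-2,\qquad \frac{m}{m+1},\qquad 1-\frac1{m-1}
\end{equation}
respectively. The last map is an involution, as is the action of $y$ in
\eqref{eq:action}. So $y^2$ fixes every frame. The relations $x^2=1$ and
$x\delta x=\delta^{-1}$ are evident, and we have an action of $\B$.

This action preserves $D_1$ and $t_2+t_3$, and commutes with $T_1$. In
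particular, $t_1$ has no influence on the triples produced by elements
of~$\B$.

\begin{definition}
Let $F_0$ be a frame with a primitive triple and parameter $(0,0,0)$. For a
word $w$ in $\kappa$ and the generators of $\B$, let $t(w)$ be the parameter of
$wF_0$, and let $\tau(w)$ be its disk $D_2$. We call $w$ a \textit{braid
description} of the tunnel $\tau(w)$.
\end{definition}

\section{The Slope Theorem for all tunnels}
\label{sec:slope}

The vector $t(w)$ is computed from $w$ by \eqref{eq:action}. Its third
coordinate takes over the role of the winding number in \cite{CMsemi}.

\begin{theorem}[General Slope Theorem]\label{thm:slope}
Let $w$ be any braid description, and let $(D_1,D_2,D_3)$ be the ordered triple
of $wF_0$. Then the word
\[\delta_m\sigma\cdot\sigma^{b_n}\delta_\ell^{-a_n}\cdots
\sigma^{b_1}\delta_\ell^{-a_1}\cdot w\]
produces the ordered triple $(D_1,D,D_2)$, where $D$ is the slope disk of
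$\{D_1,D_2\}$ whose $(D_3,D_3^0)$-coordinate is the continued fraction
\[[\,2t_3(w)+2a_1,\,b_1,\,2a_2,\,\ldots,\,2a_n,\,b_n\,]\ .\]
\end{theorem}

\begin{proof}
By \eqref{eq:coordinates}, the changes of coordinates for $\delta^{-a}$ and
$\sigma^b$ are $m\mapsto 2a+m$ and $m\mapsto1/(b+1/m)$. Composing them and
evaluating at $\infty$ shows that the new third disk has $(D_3,S_3)$-coordinate
$[2a_1,b_1,\ldots,2a_n,b_n]$. Passing to $(D_3,D_3^0)$-coordinates adds
$2t_3(w)$. Finally, $\delta_m\sigma=x$ moves this disk to the second place.
\end{proof}

A braid description is \textit{normal} if it has the form
\[w=u_k\kappa^{s_k}\,u_{k-1}\kappa^{s_{k-1}}\cdots u_2\kappa^{s_2}\,u_1u_0\ ,\]
where the $u_i$ are cabling words, $u_0$ is initial, and each $s_i$ is $0$ or
$1$. The empty word is the normal description of the primitive tunnel.

\begin{theorem}[Normal Form Theorem]\label{thm:normal}
Every tunnel has exactly one normal braid description. The tunnel described by
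the word $w$ above has binary invariants $s_2,\ldots,s_k$. If
$u_i=xy\delta^{c_r}\cdots y\delta^{c_1}$, and $w_i$ is the part of $w$ to the
right of $u_i$, then the cabling that produces $\tau_i$ has slope
\begin{equation}\label{eq:slope}
2\bigl(t_3(w_i)-c_1\bigr)+1+
\cfrac{1}{2c_2-\cfrac{1}{2c_3-\cdots-\cfrac{1}{2c_r}}}\ .
\end{equation}
This is $m_i$ when $i\geq1$, and for $i=0$ its reciprocal represents $m_0$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:slope} follows from \eqref{eq:coordinates} as in the previous
proof. Its fractional term is absent when $r=1$, and otherwise has absolute
value strictly between $0$ and $1$. In particular the slope is finite, so $u_i$
performs a cabling.

Conversely, let $m$ be rational with odd numerator. The numerator and
denominator of $m-1$ have opposite parity. This persists when we subtract the
nearest even integer and invert, so the nearest even integer is always unique,
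and the denominators decrease. Hence, for a given value of $t_3$, exactly one
cabling word has slope $m$. When $t_3=0$, that word is initial exactly when
$|m|>2$. Each nonzero simple slope is $[1/m]$ for exactly one such $m$.

After $u_{i-1}$ has acted, for $i\geq2$, the ordered triple has the form
$(D_1,\tau_{i-1},\tau_{i-2})$. The next cabling discards $\tau_{i-2}$ if
$s_i=0$, and discards $D_1$ if $s_i=1$. The newest disk is always retained, so
the cablings follow a path in $\T$ without backtracking. As $u_0$ is initial,
the first cabling leaves the primitive subtree. Therefore these are the
cablings of $\tau(w)$, and its invariants are as stated. Choosing
$u_0,u_1,\ldots$ in turn shows that each list of invariants comes from exactly
one normal word.
\end{proof}

\begin{proposition}
For $\omega\in\B$, the tunnel $\tau(\omega)$ is the upper tunnel of
$K(\omega)$, and $t_3(\omega)$ is the winding number of
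\cite[Section 9]{CMsemi}.
\end{proposition}

\begin{proof}
For words in $\B$ we always have $t_2=-t_3$. So $\delta_\ell$ subtracts $1$
from $t_3$, $\sigma$ negates it, and $\delta_m$ fixes it. These are the rules
that define the winding number.

Left multiplication by $\langle\delta,\sigma\rangle$ does not change $D_2$. An
element of $\langle x,\sigma\rangle$ takes $F_0$ to a frame with $t_2=t_3=0$,
whose triple is primitive since only slopes $1/b$ are used. Thus
$\tau(\omega)$ depends only on the double coset of $\omega$. By
Lemma~\ref{lem:trim} we may assume that $\omega$ is normal. Then Theorems~8.1
and~9.3 of \cite{CMsemi} give the upper tunnel the same slopes that
Theorem~\ref{thm:slope} gives to $\tau(\omega)$.
\end{proof}

Since $\T_{D_1}$ is connected and cabling words realize all slopes, the
$\B$-orbit of a frame includes every ordered triple that begins with its disk
$D_1$.

\begin{corollary}
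The depth of a nonprimitive tunnel is the least $d$ for which it has a
description $\omega_d\kappa\cdots\kappa\omega_2\kappa\omega_1$ with all
$\omega_j\in\B$.
\end{corollary}

\begin{proof}
A word $\kappa\omega_j$ replaces $D_1$ by a companion, and every companion can
be obtained. Similarly $\omega_d$ makes $D_2$ an arbitrary companion of $D_1$.
\end{proof}

\begin{example}
Let $w=xy\,\kappa\,(xy)^2\kappa\,(xy)^2\kappa\,(xy)^2\delta^{-1}$. Just before
the seven letters $y$ act, the parameters are
\begin{gather*}
(0,-1,1),\ (3,-2,2),\ (3,-3,8),\ (20,-9,14),\\
(20,-15,49),\ (119,-50,84),\ (119,-85,288).
\end{gather*}
So the slopes are $[1/3],5,17,29,99,169,577$, and the binary invariants are
$1,0,1,0,1$. These are the invariants of the middle tunnel of the
$(41,29)$-torus knot \cite{CMtorus}.
\end{example}

\section{Waves}
\label{sec:waves}

We turn to the problem of finding the normal description from a diagram. Write
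$i(\cdot,\cdot)$ for geometric intersection number in $\Sigma$, using the same
letter for a disk and its boundary.

Let $\{D,E\}$ be a pair in either handlebody, and let $X$ be a system of
disjoint curves meeting $D\cup E$ minimally. A \textit{wave at $D$} relative to
$X$ is an essential arc, in $\Sigma$ cut along $D\cup E$, that misses $X$ and
has both ends on the same copy of $D$.

\begin{lemma}\label{lem:wave}
Surgery on $D$ along a wave produces either
\begin{enumerate}
\item[(a)] $E$ and a disk $U$ such that $\{D,E,U\}$ is a triple and
$i(E,X)+i(U,X)\leq i(D,X)$, or
\item[(b)] $D$ and an essential separating curve disjoint from $X\cup D\cup E$.
\end{enumerate}
If the wave is parallel to an arc of $X$, then \textup{(a)} holds with strict
inequality.
\end{lemma}

\begin{proof}
The wave separates one of the other three boundary circles from the remaining
two. We get (a) or (b) according as that circle is a copy of $E$ or of $D$,
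since the two new curves together meet $X$ in $i(D,X)$ points. If the wave is
parallel to an arc of $X$, two of these points can be removed, which is
impossible in case (b).
\end{proof}

\begin{lemma}\label{lem:direction}
Let $\{D,Y,Y'\}$ be a triple in $H$ not containing the disk $\tau$. Suppose
that the arc from it to $\T_\tau$ begins by passing through $\{Y,Y'\}$. Then
$Y$ and $Y'$ result from surgery on $D$ along an arc of $\partial\tau$, and
\[i(Y,\tau)+i(Y',\tau)<i(D,\tau)\ .\]
\end{lemma}

\begin{proof}
If a pair meets $\tau$, an outermost subdisk of $\tau$ gives a wave parallel to
an arc of $\partial\tau$. By Lemma~\ref{lem:wave}, this leads through a triple
to a new pair, whose total intersection with $\tau$ is less than that of the
discarded disk. Start from $\{D,Y\}$ and repeat until the pair misses $\tau$.
The inequality shows that the discarded disk cannot return at the next step, so
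the path does not backtrack. It therefore follows the arc from $\{D,Y\}$ to
$\T_\tau$. By hypothesis, its first step passes through $\{D,Y,Y'\}$ to
$\{Y,Y'\}$.
\end{proof}

The theorem of Homma, Ochiai and Takahashi \cite{HOT} concerns a pair in $H$
and a pair in $H'$ whose boundaries meet minimally. Unless they form the
standard diagram of $S^3$, in which each curve has a single crossing, one of
the pairs has a wave relative to the other.

Call a companion of $D$ \textit{best for $X$} if it minimizes the intersection
number with $X$ among all companions of $D$.

\begin{proposition}\label{prop:halving}
Let $R$ be a curve in $\Sigma$, and let $\{D,E\}$ be a pair in $H'$ such that
$E$ is a best companion of $D$ for $R$ and $2\,i(E,R)>i(D,R)>0$. Put
$X=D\cup E$.
\begin{enumerate}
\item[(i)] The curves $R\cup X$ cut $\Sigma$ into disks.
\item[(ii)] If $R$ bounds a disk in $H$, and $R'$ is a best companion of $R$
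for $X$, then $R'$ results from surgery on $R$ along an arc missing $X$, and
$i(R',X)\leq i(R,X)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $R\cup X$ is connected, and a torus with one hole cannot contain both
$D$ and $E$. So case (b) of Lemma~\ref{lem:wave} will never occur.

A wave at $E$ relative to $R$ would give a companion of $D$ better than $E$. A
wave at $D$ would give a companion $U$ of $D$ with
\[2\,i(E,R)\leq i(E,R)+i(U,R)\leq i(D,R)\ .\]
Thus $\{D,E\}$ has no wave relative to $R$. A complementary region other than a
disk would contain one, which proves (i).

In (ii), the diagram formed by $\{R,R'\}$ and $\{D,E\}$ is not standard, since
$R$ meets both $D$ and $E$. By \cite{HOT}, there is a wave at $R$ or $R'$
relative to $X$. A wave at $R'$ would give a companion better than $R'$. So the
wave is at $R$, and surgery along it produces $R'$ and a companion $U$ with
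$2\,i(R',X)\leq i(R',X)+i(U,X)\leq i(R,X)$.
\end{proof}

\section{Compressed curves and words}
\label{sec:compressed}

Identify $\Sigma$ with a fixed oriented surface. Curves in $\Sigma$ are given
by Dehn--Thurston coordinates \cite{PH}, written in binary. The \textit{size}
of an object is the number of digits used to specify it. A \textit{diagram} of
a tunnel $\tau$ consists of a pair in $H$ containing $\tau$ and a pair in $H'$.
For instance, a gluing map written as a word of length $n$ in Dehn twist
generators, or as a six-string braid with $n$ crossings, gives a diagram of
size $O(n)$.

We also use curves and arcs in the twice-punctured torus and the four-punctured
sphere. On a fixed surface, Dehn--Thurston and normal coordinates are related
by fixed piecewise linear maps, so we may use either. Mapping classes fix the
punctures, and are written as products of powers of finitely many Dehn twists,
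with exponents in binary. The following are known to take polynomial time.
\begin{enumerate}
\item[(C1)] Apply a mapping class to a system of curves or arcs.
\item[(C2)] Given a system of disjoint curves or arcs, find its components and
their multiplicities, and find a mapping class that carries all the components
into a fixed finite list.
\end{enumerate}
For punctured surfaces see \cite{Bell,Dynnikov,EN}; the method goes back to
\cite{AHT}. The case of $\Sigma$ reduces to the six-punctured sphere by the
hyperelliptic involution \cite[Section 9.4]{FM}. We call the operation in (C2)
\textit{standardizing} the system. By standardizing a curve we can compute its
intersection number with any other curve, and its homology class.

A \textit{program} for a word is a straight-line program, that is, a list of
definitions each of which is a letter or the concatenation of two earlier
entries. The following take polynomial time on programs; see
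\cite{Lohrey,Schleimer}.
\begin{enumerate}
\item[(W1)] Find the length, extract a subword, reverse the word, or substitute
fixed words for its letters.
\item[(W2)] Run a fixed finite automaton on the word, count its visits to a
state, and locate any specified visit.
\item[(W3)] Test two words for equality (Plandowski), or freely reduce a word
(Lohrey).
\end{enumerate}
Reduction of a word in $x,y,z$ is a case of (W3), after every second letter is
replaced by its formal inverse.

A handlebody bounded by $\Sigma$ is determined by one of its disks and the
kernel $L$ of the map from $H_1(\Sigma)$ to its first homology.

\begin{lemma}\label{lem:best}
Given a disk $D$, the kernel $L$, and a system $X$ each of whose curves meets
$D$ essentially, a best companion of $D$ for $X$ can be found in polynomial
time.
\end{lemma}

\begin{proof}
Standardize $D$ and cut $\Sigma$ along it, regarding the result as a
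twice-punctured torus $G$. Standardize the arcs of $X$ in $G$. They are then
parallel to edges of one of finitely many ideal triangulations of $G$. Let
$e_1,\ldots,e_6$ be its edges, and $n_j\geq0$ the number of arcs parallel to
$e_j$. A curve $C$ in $G$ satisfies
\[i(C,X)=\sum n_j\,i(C,e_j)\geq\sum n_j\,|[C]\cdot e_j|\ .\]

Identify $H_1(G)$ with its image in $H_1(\Sigma)$, and write
$L=\langle[D],\eta\rangle$. The companions of $D$ are the curves in $G$ with
class $\pm(\eta+a[D])$ for some $a\in\Z$. The function
$\sum n_j|(\eta+a[D])\cdot e_j|$ is convex and piecewise linear in $a$, with at
most six corners, so we can find an integer $a$ that minimizes it.

For this $a$, the three algebraic intersection numbers with the sides of each
triangle add up to zero. Their absolute values are therefore the normal
coordinates of an oriented system of curves with class $\eta+a[D]$. Some
component is essential in the closed torus, and any such component has the
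meridional slope. It is a companion, and it attains the lower bound.
\end{proof}

\section{Finding a primitive triple}
\label{sec:primitive}

\begin{proposition}\label{prop:primitive}
From a diagram of size $n$, a primitive triple in $H$ can be found in time
polynomial in $n$.
\end{proposition}

\begin{proof}
We maintain a disk $R$ in $H$, initially $\tau$, and an ordered pair $(D,E)$ in
$H'$. Repeat the following steps, stopping as soon as $R$ misses $D$ or~$E$.
\begin{enumerate}
\item Replace $E$ by a best companion of $D$ for $R$.
\item If $2\,i(E,R)\leq i(D,R)$, interchange $D$ and $E$. Otherwise replace $R$
by a best companion of $R$ for $D\cup E$.
\end{enumerate}
The number $N=i(R,D\cup E)$ is initially $2^{O(n)}$ and never increases. By
Proposition~\ref{prop:halving}, each replacement of $R$ halves it. Each
interchange halves $i(D,R)$. So there are $O(n^2)$ steps.

We must also keep the sizes of the curves from growing. At the start and after
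each replacement, change coordinates as follows. Standardize $D\cup E$, then
standardize the arcs of $R$ in its complement, and then twist along $D$ and $E$
to make the two twisting coordinates of $R$ at most $N$. The three curves now
have size $O(n)$. Step (1) uses only these curves, so its output has size
bounded by a fixed polynomial in $n$. A new $R$ from step (2) has size $O(n)$,
since it meets the old curves in at most $N$ points and they cut $\Sigma$ into
disks. So every change of coordinates has size bounded by a fixed polynomial.
Their product has polynomial size, and consequently so does the kernel $L$ of
$H$ at every stage. At the end we return to the original coordinates by (C1).

Suppose that the process stops with $R$ disjoint from, say, $D$. Then $R$ lies
on the boundary of the solid torus obtained by cutting $H'$ along $D$. The
exterior of $K_R$ has first homology $\Z$, so $R$ is a longitude of that solid
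torus. Hence the exterior is itself a solid torus, and $R$ is primitive.

Standardize $R\cup D$, and take two disjoint nonparallel curves that miss $R$
and cross $D$ once each. The meridian of $K_R$ has algebraic intersection
$\pm1$ with $D$. So a power of the twist along $D$, computed from $L$, turns
both curves into companions of $R$. They cross $D$ once, and form a primitive
triple with~$R$.
\end{proof}

\section{Algorithmic computation of braid descriptions}
\label{sec:algorithm}

Linking numbers of curves in $\Sigma$ are computed by linear algebra from the
kernels of $H$ and $H'$. Given an ordered triple, we can standardize it, choose
a frame on it, and find the parameter from the linking numbers in the proof of
Lemma~\ref{lem:half}. Twisting along the three disks then gives the frame with
any prescribed parameter, together with a mapping class carrying it to a fixed
model frame. This takes polynomial time. In particular, the slope of a cabling
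can be computed in polynomial time from its four disks.

The next lemma finds a whole run at once.

\begin{lemma}\label{lem:run}
Let $F$ be a frame, and $Y$ a companion of $D_1$ not in the triple of $F$.
Suppose that the arc from this triple to $\T_Y$ begins by passing through
$\{D_1,D_2\}$. Then a program for the run that performs the cablings along this
arc, starting from $F$, can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $F$ is the model frame. Cut $\Sigma$ along $D_1$, and
regard the result as a torus with two marked points $p$ and $q$. By the Birman
exact sequence \cite[Section 4.2]{FM}, the mapping classes that fix $p$ and $q$
and act trivially on the homology of the torus are the maps that push $p$
around a loop missing $q$. These loops form a free group $\Pi$ on two
generators $a$ and $b$, and the pushing maps act on $\Pi$ by the corresponding
inner automorphisms.

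A pushing map $f$ extends to $H$, uniquely up to twists along $D_1$. It
preserves the slope of $l_1$ on the torus, so the frames $F$ and $f(F)$ have
the same $D_1$ and the same value of $t_2+t_3$. Some element of $\B$ takes the
ordered triple of $F$ to that of $f(F)$, and a power of $\delta$ corrects $t_2$
and $t_3$. Thus $f(F)=\beta_fF$, up to $T_1$, for some $\beta_f\in\B$. Moves
commute with homeomorphisms, so we may take $\beta_{fg}=\beta_g\beta_f$. Fix
such words once and for all for the pushing maps along $a^{\pm1}$ and
$b^{\pm1}$.

By (C2), find a mapping class $f$ of the marked torus with $f(D_2)=Y$. Since
$D_2$ and $Y$ have the same slope, $f$ acts on homology as a power of the twist
along $D_2$, up to sign. There is an involution of the torus that fixes $p$ and
$q$, preserves $D_2$, and acts as $-1$. After composing $f$ on the right with a
power of the twist, and with this involution if necessary, we may assume that
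$f$ is a pushing map.

The $j$th power of a fixed Dehn twist takes each of $a,b$ to a bounded product
of fixed words and their $j$th powers, which has a program of size
$O(\log|j|)$. Composing gives programs of polynomial size for $f(a)=vav^{-1}$
and $f(b)=vbv^{-1}$. Reduce these to $v_aav_a^{-1}$ and $v_bbv_b^{-1}$. The
longer of $v_a$ and $v_b$ is $v$, so we have a program for $f$ as a word in the
pushing maps. Substitution and reduction give a program for an $\omega\in\B$
such that $\omega F$ has second disk~$Y$.

Apply Lemma~\ref{lem:trim}(i), using (W1) and (W2). This does not change the
second disk. As $Y$ is not in the triple of $F$, the result is a run or a run
multiplied on the right by $x$. Its cablings follow a path without
backtracking, and the last one produces $Y$, so the path is the arc to $\T_Y$.
A final $x$ would make the path begin through $\{D_1,D_3\}$, so the result is a
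run.
\end{proof}

\begin{theorem}\label{thm:algorithm}
From a diagram of size $n$ of any tunnel $\tau$, one can compute in time
polynomial in $n$ a program for its normal braid description, with each
maximal run written as a reduced word in $x$, $y$ and $z$.
\end{theorem}

\begin{proof}
Find a primitive triple $\theta$ by Proposition~\ref{prop:primitive}. If it
contains $\tau$, return the empty word. Otherwise let $A$ be the arc from
$\theta$ to $\T_\tau$. Order $\theta$ so that $D_3$ has the largest
intersection number with $\tau$, and give it the parameter $(0,0,0)$. By
Lemma~\ref{lem:direction}, $A$ begins through $\{D_1,D_2\}$. We follow $A$ in
stages, each starting from a frame with this property.

\smallskip
\noindent\textsl{One stage.}
If $\tau$ misses $D_1$, Lemma~\ref{lem:run} with $Y=\tau$ gives the last run.
Otherwise $A$ leaves $\T_{D_1}$ at a triple $\{D_1,Y,Y'\}$. By
Lemma~\ref{lem:direction}, this is the only triple containing $D_1$ for which
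$i(Y,\tau)+i(Y',\tau)<i(D_1,\tau)$, and it arises by surgery along one of the
at most six classes of arcs of $\partial\tau$ in $\Sigma$ cut along $D_1$. We
find it by standardizing these arcs and trying each class.

Apply Lemma~\ref{lem:run} to those of $Y$ and $Y'$ that are not in the current
triple. Keep the run $\omega$ with more cabling words, say the one for $Y$. It
ends at the ordered triple $(D_1,Y,Y')$. Put $\kappa\omega$ on the left of the
word found so far. The next stage starts from $(Y',Y,D_1)$, with the parameter
that \eqref{eq:action} gives for that word.

\smallskip
\noindent\textsl{The first run.}
As long as no word has been recorded, the stage starts from a primitive triple
with parameter zero, and we first modify its run by Lemma~\ref{lem:trim}(ii).
This can be done by (W1)--(W3). It amounts to starting from another primitive
frame with $t_2=t_3=0$, for which we may also take $t_1=0$. If no $y$ remains,
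the stage ends at a primitive triple. We then record nothing, and start the
next stage, if there is one, with parameter zero. Otherwise the modified run
has an initial rightmost factor, and we record it.

If this run is a single cabling word $u_0$, we omit the $\kappa$ that would
follow it, and start the next stage from $(Y',Y,D_1)$ with parameter $t(u_0)$.
This is the frame that $u_0$ produces when the first two disks of the primitive
frame are interchanged. After a final reduction, the resulting word is normal
and describes $\tau$.

\smallskip
\noindent\textsl{The number of stages.}
By Lemma~\ref{lem:direction}, the total intersection of $\tau$ with the
successive pairs of $A$ is strictly decreasing. Moreover, a discarded disk
meets $\tau$ more often than any later pair does. Let $p_j$ be the total for
the first pair $\{D_1,D_2\}$ of stage $j$. The disk $D_1$ is discarded at the
start of stage $j+1$. The disk $D_2$ is either discarded during stage $j$, or
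becomes the first disk of stage $j+1$ and is discarded at the start of stage
$j+2$. Hence $p_{j+2}<p_j/2$, and the number of stages is polynomial in $n$.

\smallskip
\noindent\textsl{Sizes.}
The number of cablings along $A$ is at most $p_1+1$. By
Lemma~\ref{lem:direction}, each new disk other than $\tau$ is bounded by an arc
of an earlier disk and an arc of $\partial\tau$. So each cabling increases the
largest intersection number with a fixed curve $C$ by at most $i(\tau,C)$. It
follows that all disks along $A$, and therefore all slopes, have size bounded
by a single polynomial in $n$. Choose $M$, with $\log M$ polynomial in $n$,
that bounds the number of cablings and all numerators and denominators of
slopes.

Consider a cabling word in the normal description. By \eqref{eq:slope},
$|t_3|\leq M$ after $\delta^{c_1}$ has acted. Also $r$ and
$|c_2|+\cdots+|c_r|$ are at most the denominator of the slope. So by
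\eqref{eq:action}, the cabling word changes $t_1$ by $O(M^2)$, preserves
$t_2+t_3$, and finishes with $t_2=O(M)$. A subsequent $\kappa$ increases
$|t_1|+|t_2+t_3|$ by at most $2|t_2|$. Hence the parameters between cabling
words are $O(M^3)$. They can be found exactly by evaluating \eqref{eq:action}
on the program modulo an integer with polynomially many digits.

Thus the input to every stage has size bounded by one polynomial in $n$, and
the theorem follows.
\end{proof}

\section{Algorithmic computation of slope invariants}
\label{sec:invariants}

\begin{theorem}\label{thm:invariants}
For tunnels given by diagrams of size $n$, each of the following can be done in
time polynomial in $n$.
\begin{enumerate}
\item[(i)] Compute the number of cablings, the indices $i$ with $s_i=1$, and
the depth.
\item[(ii)] Given an index $i$ in binary, compute $m_i$.
\item[(iii)] Decide whether two tunnels are equivalent.
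\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:algorithm}. The cabling words correspond to the odd
blocks, which are counted and located by (W2), as are the polynomially many
letters $\kappa$. By \cite[Section 3]{CMdepth}, the depth of a nonprimitive
tunnel is $1+\sum\lceil e/2\rceil$, where $e$ ranges over the lengths of the
maximal strings of $1$'s in $s_2\cdots s_k$. This proves (i).

For (ii), extract programs for $u_i$ and $w_i$, and compute $t(w_i)$ as in the
previous proof. The numerator and denominator of the slope are then entries of
a product of integer matrices representing the maps \eqref{eq:coordinates}. To
evaluate this product letter by letter, represent $x$ and $z$ by two
reflections whose composition is the translation for $\delta$. The required
entries are at most $M$ in absolute value, so it suffices to work modulo
$2M+1$.

By Theorem~\ref{thm:normal}, two tunnels are equivalent exactly when their
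normal descriptions are equal, so (iii) follows from (W3).
\end{proof}

Berge \cite{Berge} uses waves to recognize exteriors of knots in $S^3$ from
their genus-$2$ diagrams. The same idea shows that our input need not specify
$H$.

\begin{corollary}\label{cor:exterior}
Given a pair in a genus-$2$ handlebody $H'$ and a nonseparating curve $R$ in
$\partial H'$, one can decide in polynomial time whether attaching a $2$-handle
along $R$ gives the exterior of a knot in $S^3$. If it does, the conclusions of
Theorems~\ref{thm:algorithm} and~\ref{thm:invariants} hold for the tunnel
determined by the $2$-handle.
\end{corollary}

\begin{proof}
Step (1) and the interchanges in the proof of
Proposition~\ref{prop:primitive} do not use $H$, so perform them as long as
possible. If $R$ comes to miss a disk of $H'$, the manifold is a knot exterior
exactly when its first homology is $\Z$, and it is then a solid torus.

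Otherwise we reach the hypothesis of Proposition~\ref{prop:halving}, part (i)
of which does not involve $H$. By part (ii), the meridian of any filling that
gives $S^3$ results from surgery on $R$ along an arc missing $D\cup E$. Cut
along $R$ and standardize the arcs of $D\cup E$. Since they divide the surface
into disks, there are boundedly many such arcs, and hence boundedly many
candidates for $H$.

For each candidate that gives a homology sphere, continue the process of
Proposition~\ref{prop:primitive}. Reject the candidate if a replacement of $R$
fails to halve $N$, which cannot happen for $S^3$. If the process stops, the
homology sphere is a union of two solid tori, so is $S^3$. The tunnel does not
depend on the successful candidate, by \cite{GL}.
\end{proof}

\begin{example}
The compression in Theorem~\ref{thm:algorithm} cannot be avoided. By
Theorem~\ref{thm:slope}, the braid $\delta_m^k\delta_\ell^{-2}$ describes the
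tunnel whose slope sequence is $[1/3],3,\ldots,3$, with $k$ terms. Pushing a
point $k$ times around a simple loop is a product of two powers of Dehn twists,
with exponents $k$ and $-k$, so this tunnel has a diagram of size $O(\log k)$.
No algorithm can list its slopes in time polynomial in that size.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass, and W. Thurston, \textit{The computational
complexity of knot genus and spanning area}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 3821--3850.

\bibitem{Bell} M. C. Bell, \textit{Simplifying triangulations}, Discrete
Comput. Geom. \textbf{66} (2021), 1--11.

\bibitem{Berge} J. Berge, \textit{Distinguished waves and slopes in genus two},
arXiv:2011.11697.

\bibitem{CMtree} S. Cho and D. McCullough, \textit{The tree of knot tunnels},
Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{CMtorus} S. Cho and D. McCullough, \textit{Cabling sequences of
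tunnels of torus knots}, Algebr. Geom. Topol. \textbf{9} (2009), 1--20.

\bibitem{CMgiant} S. Cho and D. McCullough, \textit{Constructing knot tunnels
using giant steps}, Proc. Amer. Math. Soc. \textbf{138} (2010), 375--384.

\bibitem{CMdepth} S. Cho and D. McCullough, \textit{Tunnel leveling, depth, and
bridge numbers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 259--280.

\bibitem{CMsemi} S. Cho and D. McCullough, \textit{Semisimple tunnels}, Pacific
J. Math. \textbf{258} (2012), 51--89.

\bibitem{CMiter} S. Cho and D. McCullough, \textit{Iterated splitting and the
classification of knot tunnels}, arXiv:1108.3671.

\bibitem{Dynnikov} I. Dynnikov, \textit{Counting intersections of normal
curves}, J. Algebra \textbf{607} (2022), 181--231.

\bibitem{EN} J. Erickson and A. Nayyeri, \textit{Tracing compressed curves in
triangulated surfaces}, Discrete Comput. Geom. \textbf{49} (2013), 823--863.

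\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by
their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{HOT} T. Homma, M. Ochiai, and M. Takahashi, \textit{An algorithm for
recognizing $S^3$ in $3$-manifolds with Heegaard splittings of genus two},
Osaka J. Math. \textbf{17} (1980), 625--648.

\bibitem{Ishihara} K. Ishihara, \textit{An algorithm for finding parameters of
tunnels}, Algebr. Geom. Topol. \textbf{11} (2011), 2167--2190.

\bibitem{KSWZ} L. Kauffman, J. Simon, K. Wolcott, and P. Zhao,
\textit{Invariants of theta-curves and other graphs in $3$-space}, Topology
Appl. \textbf{49} (1993), 193--216.

\bibitem{Lohrey} M. Lohrey, \textit{The compressed word problem for groups},
Springer, 2014.

\bibitem{PH} R. C. Penner and J. L. Harer, \textit{Combinatorics of train
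tracks}, Ann. of Math. Stud. 125, Princeton University Press, 1992.

\bibitem{Schleimer} S. Schleimer, \textit{Polynomial-time word problems},
Comment. Math. Helv. \textbf{83} (2008), 741--765.

\end{thebibliography}

\end{document}
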